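\documentclass[11pt,oneside]{amsart}
\usepackage[body={6in,9in}]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\grpD}{\mathrm{D}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
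\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Genus $4$ Jacobians and the golden ratio]{On genus $4$ Jacobians with real multiplication by the golden ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the curves of genus $4$ whose Jacobians have real multiplication by the ring of integers of $\QQ(\sqrt5)$, in every characteristic other than $2$ and $5$. They are exactly the degree $5$ covers of the projective line whose monodromy preserves a pentagon, and the real multiplication sends a point to the sum of its two neighbours. This is a genus $4$ counterpart of Humbert's theorem on Poncelet pentagons.

As a consequence, the general such curve corresponds to a hyperelliptic curve of genus $3$ with a point of order $5$ on its Jacobian. We also give equations for all the hyperelliptic ones.
\end{abstract}
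\maketitle

\section{Introduction}

We are interested in how an endomorphism of a Jacobian can be seen on the curve itself. By the Torelli theorem, an involution of $\Jac(X)$ that is fixed by the Rosati involution comes, up to sign, from an involution of $X$. Such an involution, if it is not $\pm1$, generates the quadratic order of discriminant $4$. In this paper we consider the next discriminant, which is $5$. We call an endomorphism $\alpha$ of a principally polarized abelian variety \emph{golden} if it is fixed by the Rosati involution and satisfies
\[\alpha^2+\alpha=1.\]
It has infinite order, so it does not come from an automorphism of a curve. Golden endomorphisms occur only in even dimension.

For genus $2$ the problem was solved by Humbert \cite{Humbert} in 1899: the Jacobian has a golden endomorphism precisely when the six branch points, placed on a conic, are in a special position with respect to a Poncelet pentagon. Mestre \cite{Mestre} interpreted this in terms of $5$-isogenies of elliptic curves. He, Tautz--Top--Verberkmoes \cite{TTV} and Ellenberg \cite{Ellenberg} constructed curves of higher genus with real multiplication, and Ellenberg explained these examples by dihedral and metacyclic covers of $\PP^1$.

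Much less is known in the converse direction. Ciliberto, van der Geer and Teixidor i Bigas \cite{CGT} bound the number of moduli of curves whose Jacobians have extra endomorphisms. In genus $4$, de Jong--Zhang \cite{dJZ} and Bainbridge--M\"oller \cite{BM} show that Hilbert modular fourfolds do not lie in the closure of the Jacobian locus. These results do not say which curves have a given real multiplication, and we know of no such description for a real quadratic field in any genus above $2$. We obtain one for golden endomorphisms in genus $4$. Throughout the paper, base fields have characteristic different from $2$ and $5$.

\begin{theorem}\label{T:main}
Let $X$ be a curve of genus $4$ over an algebraically closed field. Then $\Jac(X)$ has a golden endomorphism if and only if there is a map $f\colon X\to\PP^1$ of degree $5$ whose monodromy group is contained in the dihedral group $\grpD_5$.

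More precisely, let $\alpha$ be a golden endomorphism of $\Jac(X)$. Then there is such a map $f$, together with a monodromy-invariant arrangement of its general fibre into a pentagon, such that $\alpha$ is induced by the correspondence that sends a point to the sum of its two neighbours. These data are determined by $\alpha$, up to automorphisms of $\PP^1$.
\end{theorem}

That such a cover produces a golden endomorphism is the dihedral construction of \cite{Ellenberg}. The content of the theorem is that there are no other examples. It leads to the following descriptions.

\begin{theorem}\label{T:consequences}
Consider the pairs $(X,\alpha)$, where $X$ is a curve of genus $4$ over an algebraically closed field $k$ and $\alpha$ is a golden endomorphism of $\Jac(X)$.
\begin{enumerate}
\item Every such $X$ has an affine model
\[w^5-5n(x)w^3+5n(x)^2w=m(x),\quad\text{with } m,n\in k(x).\]
\item A dense subset of the moduli space of pairs is in bijection with the set of isomorphism classes of pairs $(H,\pm\eta)$, where $H$ is a hyperelliptic curve of genus $3$ and $\eta\in\Jac(H)$ has order $5$.
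\item The hyperelliptic curves $X$ that occur are exactly the curves of genus $4$ with a model
\[y^2=c(\varphi(x)).\]
Here $c$ is a square-free polynomial of degree $1$ or $2$, and $\varphi$ is $x^5$, or $x^5-5x^3+5x$, or the map on $x$-coordinates induced by a $5$-isogeny of elliptic curves.
\item If $X$ and $\alpha$ are defined over a perfect field $k_0$ with algebraic closure $k$, then $f$ descends to a map over $k_0$ from $X$ to a curve of genus $0$.
\end{enumerate}
\end{theorem}

In Section~\ref{S:pentagonal} we study the dihedral covers. We show that they are determined by $\alpha$, that they persist under specialization, and that in genus $4$ they have five moduli.

In Section~\ref{S:divisor} we prove Theorem~\ref{T:main} over $\CC$. Abelian fourfolds with a golden endomorphism form a sixfold, in which the Schottky form cuts out the Jacobians and their limits. The dihedral covers therefore account for some components of an ample divisor. If there were other components, one of them would meet a dihedral component along a fourfold. We exclude each of the three possibilities for the general point of that fourfold: a hyperelliptic Jacobian, a non-hyperelliptic Jacobian, and a product.

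Finally, in Section~\ref{S:fields} we pass to other base fields and prove Theorem~\ref{T:consequences}. Our method uses that the Jacobian locus is a divisor, and it does not settle the corresponding question in genus $6$ or higher; see Remark~\ref{R:higher}.

\section{Notation and preliminaries}\label{S:notation}

Unless we say otherwise, $k$ is an algebraically closed field and curves are smooth, projective and connected. We regard moduli spaces as Deligne--Mumford stacks, so statements about smoothness refer to deformation spaces. We write
\[\grpD_5=\langle\sigma,\tau\mid\sigma^5=\tau^2=(\sigma\tau)^2=1\rangle\]
and we let $\sO$ be the ring of integers of $\QQ(\sqrt5)$. Giving a golden endomorphism is the same as giving an action of $\sO$ by Rosati-invariant endomorphisms. The \emph{conjugate} of $\alpha$ is the golden endomorphism $-1-\alpha=\alpha^2-2$.

\subsection{Golden abelian varieties}\label{S:golden}

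Let $\sH_{2n}$ be the moduli space of principally polarized abelian varieties $A$ of dimension $2n$ with a golden endomorphism. We abbreviate $\sH=\sH_4$.

The ring $\sO$ is a principal ideal domain and its different has a totally positive generator $\delta$. Hence over $\CC$ the polarization on $H_1(A,\ZZ)$ equals $\Tr(\psi/\delta)$ for a unimodular alternating $\sO$-bilinear form $\psi$, and $\psi$ has a symplectic basis. It follows that
\[\sH_{2n}(\CC)=\Sp_{2n}(\sO)\backslash(\HH_n\times\HH_n),\]
where $\HH_n$ is the Siegel upper half space. The two factors record the complex structures on the two eigenspaces $V_1,V_2$ of $\alpha$ in $H_1(A,\RR)$. In particular, $\sH_2$ is an irreducible surface and $\sH$ is an irreducible sixfold. The boundary of the Baily--Borel compactification of $\sH_\CC$ has dimension $2$.

For a prime $p\neq2,5$, the space $\sH$ is smooth over $\ZZ_{(p)}$ and all its geometric fibres have the same number of connected components \cite[Theorem~1.4.1.11 and Corollary~6.4.1.2]{Lan}. Thus $\sH_k$ is a smooth irreducible sixfold for every $k$ that we consider.

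The eigenspaces of $\alpha$ give a decomposition $H^0(A,\Omega^1)=W_1\oplus W_2$ with $\dim W_i=n$. We call the nonzero elements of $W_1$ and $W_2$ \emph{eigenforms}. The map $\sH\to\sA_4$ has finite fibres, and on cotangent spaces it is the projection
\begin{equation}\label{E:cotangent}
\Sym^2(W_1\oplus W_2)\to\Sym^2W_1\oplus\Sym^2W_2,
\end{equation}
with kernel $W_1\otimes W_2$.

\subsection{The Jacobian locus}\label{S:torelli}

Let $\sM_4^{\mathrm{ct}}$ be the moduli space of stable curves of genus $4$ of compact type. The Torelli map $\sM_4^{\mathrm{ct}}\to\sA_4$ is proper over $\ZZ$, by stable reduction \cite{DM}. Its image $\sT$ is a prime divisor, and the indecomposable members of $\sT$ are the Jacobians of smooth curves. Over $\CC$, the divisor $\sT$ is the zero locus of the Schottky form, a Siegel modular form of weight $8$ \cite{Igusa}.

At the Jacobian of a non-hyperelliptic curve $X$ the divisor $\sT$ is smooth. Its conormal line is spanned by the quadric $Q_X\in\Sym^2H^0(X,K_X)$ that contains the canonical model of $X$; see \cite{OS}.

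We write $\sD\subset\sH$ for the inverse image of $\sT$.

\begin{lemma}\label{L:smooth}
Let $X$ be a non-hyperelliptic curve of genus $4$ and let $\alpha$ be a golden endomorphism of $\Jac(X)$. If $Q_X\notin W_1\otimes W_2$, then $\sD_k$ is smooth of dimension $5$ at $(\Jac(X),\alpha)$. Such pairs exist, so $\sD_k$ has pure dimension $5$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{E:cotangent}. For the second, take $X\colon z^5=x^3-x$. Let $\rho(x,z)=(x,\zeta z)$ with $\zeta$ a primitive fifth root of unity, and let $\alpha=\rho_*+\rho_*^{-1}$. With $\nu_j=dx/z^j$, the forms $\nu_2,\nu_3,\nu_4,x\nu_4$ are a basis of $H^0(X,K_X)$. Their ratios generate $k(X)$, so $X$ is not hyperelliptic. The eigenspaces are $\langle\nu_4,x\nu_4\rangle$ and $\langle\nu_2,\nu_3\rangle$, and $Q_X=\nu_2\nu_4-\nu_3^2$ does not lie in $W_1\otimes W_2$. Hence $\sD_k\neq\sH_k$. Since $\sH_k$ is irreducible and $\sD_k$ is locally defined by one equation, the lemma follows.
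\end{proof}

\subsection{Correspondences}

A divisor $\Gamma$ on $X\times X$ induces an endomorphism $\gamma$ of $\Jac(X)$. Its numerical class is determined by $\gamma$ and its bidegree $(d_1,d_2)$. We have
\begin{equation}\label{E:selfint}
\Gamma^2=2d_1d_2-\Tr(\gamma\gamma^\dagger),
\end{equation}
where $\dagger$ is the Rosati involution and the trace is taken on the first $\ell$-adic cohomology group. If $X$ has genus $g$ and $\gamma$ is golden, this trace equals $3g$.

\section{Pentagonal covers}\label{S:pentagonal}

\begin{definition}
A \emph{pentagonal structure} on a curve $X$ consists of a smooth projective curve $Y$, possibly disconnected, with a generically free action of $\grpD_5$ such that $Y/\grpD_5\simeq\PP^1$, together with an identification $X=Y/\langle\tau\rangle$.
\end{definition}

We name the curves and maps as follows.
\[
\begin{tikzcd}
&Y\arrow[dl,"\pi"']\arrow[dr]\\
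X\arrow[dr,"f"']&&H=Y/\langle\sigma\rangle\arrow[dl]\\
&\PP^1
\end{tikzcd}
\]
A general fibre of $Y\to\PP^1$ is a $\grpD_5$-torsor. The map $(\pi,\pi\sigma)$ sends it bijectively to the ten oriented edges of a pentagon whose vertices form a fibre of $f$. Thus $(\pi,\pi\sigma)$ maps $Y$ birationally onto a symmetric curve $\Gamma\subset X\times X$ of bidegree $(2,2)$. Conversely, suppose that the monodromy of a degree $5$ map $X\to\PP^1$ preserves a pentagon. Then the oriented edges form a $\grpD_5$-cover, which is a pentagonal structure on $X$. The curve $Y$ is disconnected exactly when $f$ is cyclic. In that case $\Gamma$ is the union of the graphs of an automorphism of order $5$ and its inverse.

Suppose that $X$ has genus $g$, and that the local monodromy of $f$ is a reflection at $s$ points and a nontrivial rotation at $r$ points. Then the Riemann--Hurwitz formula gives
\begin{equation}\label{E:RH}
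s+2r=g+4.
\end{equation}
We call $(s,r)$ the \emph{type} of the structure.

\begin{lemma}[cf.\ \cite{Ellenberg}]\label{L:construction}
The endomorphism $\alpha=\pi_*\sigma_*\pi^*$ induced by $\Gamma$ is golden. Replacing $\sigma$ by $\sigma^2$ replaces $\alpha$ by its conjugate.
\end{lemma}

\begin{proof}
Since $\Gamma$ is symmetric, $\alpha$ is fixed by the Rosati involution. Let $\alpha'$ be induced by $\sigma^2$, that is, by the diagonals of the pentagons. Counting paths of length two in a pentagon gives $\alpha^2=2+\alpha'$. Furthermore, $1+\alpha+\alpha'=f^*f_*$ vanishes on $\Jac(X)$.
\end{proof}

We say that a pair $(X,\alpha)$ is \emph{pentagonal} if $\alpha$ arises in this way.

\begin{lemma}\label{L:unique}
If $X$ has genus $4$, then a pentagonal structure on $X$ is determined by the endomorphism that it induces.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ and $\Gamma'$ induce the same endomorphism. By \eqref{E:selfint} we have $\Gamma\cdot\Gamma'=8-12<0$, so they have a common component. Each of them is either irreducible or the union of a graph and its transpose, and both have bidegree $(2,2)$. It follows that $\Gamma=\Gamma'$.

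The general fibres of $f$ are the classes of the equivalence relation generated by $\Gamma$. The curve $Y$ is the normalization of $\Gamma$, the involution $\tau$ is the covering involution of the first projection, and $\tau\sigma$ is the transposition. So $\Gamma$ determines the structure.
\end{proof}

\begin{proposition}\label{P:hyperelliptic}
A hyperelliptic curve of genus $4$ has a pentagonal structure if and only if it has a model as in Theorem~\ref{T:consequences}(3). These curves depend on at most three moduli.
\end{proposition}

\begin{proof}
Suppose that $X$ has a pentagonal structure and let $\iota$ be the hyperelliptic involution. It acts as $-1$ on $\Jac(X)$, so it commutes with $\alpha$. By Lemma~\ref{L:unique} the map $\iota\times\iota$ preserves $\Gamma$, and hence $\iota$ descends along $f$ to an automorphism $\bar\iota$ of $\PP^1$. This automorphism is nontrivial, because $f$ has odd degree and so does not factor through $X/\iota$. We obtain a degree $5$ map of rational curves
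\[\varphi\colon X/\iota\to\PP^1/\bar\iota.\]
Since $2$ and $5$ are coprime, $X$ is the normalization of the fibre product of $\varphi$ and the double cover $\PP^1\to\PP^1/\bar\iota$. This gives a model $y^2=c(\varphi(x))$.

Over a general point of $\PP^1/\bar\iota$ lie two fibres of $f$, and $\iota$ identifies their pentagons. So the monodromy of $\varphi$ preserves a pentagon as well. By \eqref{E:RH}, its type is $(0,2)$, $(2,1)$ or $(4,0)$. In suitable coordinates, the first two types give $x^5$ and $x^5-5x^3+5x$. For the third, the Galois closure of $\varphi$ is an unramified cyclic cover of degree $5$ of an elliptic curve, with $\tau$ acting as $-1$ for a suitable origin. Then $\varphi$ is induced by a $5$-isogeny.

Conversely, the monodromy of each of these maps $\varphi$ preserves a pentagon, and the same then holds for its pull-back to the rational curve $y^2=c(u)$. Finally, $\varphi$ depends on at most one modulus, and the double cover on its two branch points.
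\end{proof}

\begin{proposition}\label{P:specialization}
Let $R$ be a complete discrete valuation ring with residue field $k$. Let $\sX$ be a smooth projective curve of genus $4$ over $R$, with a golden endomorphism $\alpha$ of its Jacobian. If the geometric generic fibre of $(\sX,\alpha)$ is pentagonal, then so is the special fibre.
\end{proposition}

\begin{proof}
After a finite extension of $R$, the pentagonal structure $Y$ is defined over the field of fractions and has a stable model $\sY$. If $Y$ is disconnected, we take the stable model of each component. The action of $\grpD_5$ extends to $\sY$. Its order is invertible in $R$, so the formation of quotients commutes with reduction, and the quotients of $\sY$ are semistable curves \cite[\S10.3]{Liu}. For the same reason, no nontrivial element of $\grpD_5$ acts as the identity on a component of $\sY_k$. Indeed, its action can be linearized at a smooth point of that component, so it would act as the identity on a component of $Y$.

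The semistable curve $\sY/\langle\tau\rangle$ maps to its stable model $\sX$. Hence its special fibre has one component isomorphic to $\sX_k$, and all other components are rational. Let $Y'$ be a component of $\sY_k$ over the former. It has positive geometric genus.

We claim that $\sigma Y'=Y'$. Otherwise the orbit of $Y'$ consists of five or ten components, of which $\tau$ preserves at most one. Then $\tau$ interchanges at least two pairs of them. Each pair gives a component of $\sY_k/\langle\tau\rangle$ that is birational to $Y'$, and this contradicts that there is only one irrational component.

Let $Y_0$ be the normalization of $Y'\cup\tau Y'$. By the claim, $\grpD_5$ acts on $Y_0$. The action is generically free and $Y_0/\langle\tau\rangle=\sX_k$. The quotient $Y_0/\grpD_5$ is a component of a semistable curve of genus $0$, so $Y_0$ is a pentagonal structure on $\sX_k$.

The curve $\Gamma$ on the generic fibre specializes to the cycle $(\pi,\pi\sigma)_*[\sY_k]$ on $\sX_k\times\sX_k$. Both $\pi$ and $\pi\sigma$ contract all components other than $Y'$ and $\tau Y'$. So this cycle is the correspondence attached to $Y_0$, which therefore induces the reduction of $\alpha$.
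\end{proof}

\section{The Jacobian divisor on the golden sixfold}\label{S:divisor}

In this section we work over $\CC$. We determine along which fourfolds two components of $\sD$ could meet, starting with smooth curves. The wedge product that we use for this is the adjoint form of Collino and Pirola \cite{CP}, and the conclusion is reached as in the theorem of Castelnuovo and de Franchis.

\begin{proposition}\label{P:singular}
The points of $\sD$ given by non-hyperelliptic curves $X$ with $Q_X\in W_1\otimes W_2$ form a locus of dimension at most $3$.
\end{proposition}

\begin{proof}
Suppose that the locus has dimension at least $4$, and lift a small smooth open part of it to $\HH_2\times\HH_2$. Since $\dim\HH_2=3$, some fibre of the first projection contains a non-constant holomorphic disc. We obtain a family $\sX$ of curves $X_t$ over a disc, along which the subspace $W_1\subset H^1(X_t,\CC)$ is constant. Choose a basis $\omega_1,\omega_2$ of $W_1$ whose periods do not depend on $t$.

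On each fibre we have $Q_{X_t}=\omega_1\eta_1+\omega_2\eta_2$ with $\eta_i\in W_2$. The quadric is irreducible, so $\eta_1,\eta_2$ are independent. Thus the quadric is smooth and contains the line $\omega_1=\omega_2=0$. It follows that the pencil $W_1$ has a base divisor $B_t$ of degree $3$, that $W_1=H^0(X_t,K-B_t)$, and that $u=\omega_2/\omega_1$ has degree $3$ on $X_t$.

Integrate $\omega_i$ along the fibres, starting from a section. The result is a multivalued function on $\sX$ with constant periods. Its differential is a closed holomorphic $1$-form $\Omega_i$ on $\sX$ that restricts to $\omega_i$ on each fibre. We have
\[\Omega_1\wedge\Omega_2=\beta\wedge dt\]
for a relative holomorphic $1$-form $\beta$. In local coordinates we can write $\Omega_i=\omega_i+g_i\,dt$, and then $\beta=g_2\omega_1-g_1\omega_2$. So $\beta$ vanishes on $B_t$ and hence lies in $W_1$, say $\beta=c_2(t)\omega_1-c_1(t)\omega_2$. After replacing $\Omega_i$ by the closed form $\Omega_i-c_i(t)\,dt$, we have $\Omega_1\wedge\Omega_2=0$.

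Now $\Omega_2=u\,\Omega_1$, and differentiating gives $du\wedge\Omega_1=0$. So $\Omega_1=v\,du$ for a meromorphic function $v$ on $\sX$, and differentiating again gives $dv\wedge du=0$. The meromorphic map $(u,v)\colon\sX\dashrightarrow\PP^1\times\PP^1$ therefore has rank one. It is non-constant on the fibres, so after shrinking the disc around a general point, all $X_t$ have the same image curve $C$.

On $X_t$, the function $v=\omega_1/du$ is not a rational function of $u$, because $\PP^1$ has no nonzero holomorphic $1$-forms. Since $u$ has prime degree, $u$ and $v$ generate the function field of $X_t$. So every $X_t$ is isomorphic to the normalization of $C$. As $\sH\to\sA_4$ has finite fibres, this contradicts that the disc is non-constant.
\end{proof}

We turn to products. Let $\Pi\subset\sH$ be the image of $\sH_2\times\sH_2$. It is an irreducible fourfold.

\begin{lemma}\label{L:products}
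Let $Z\subset\sH$ be an irreducible closed subvariety of dimension at least $4$ whose members are decomposable as principally polarized abelian varieties. Then $Z=\Pi$.
\end{lemma}

\begin{proof}
Trivialize $H_1(A,\ZZ)$ over a small ball in the smooth locus of $Z$. This lattice has only countably many endomorphisms. Hence there is a single self-adjoint idempotent $e\neq0,1$ that is complex linear at every point of the ball.

If $e$ commutes with $\alpha$, then both factors inherit golden endomorphisms. They have even dimension, so they are surfaces, and $Z=\Pi$.

Otherwise, since $e$ is self-adjoint and $V_1,V_2$ are orthogonal, the component $b\colon V_1\to V_2$ of $e$ is nonzero. It is a fixed real linear map that is complex linear at every point of the ball. If $b$ is invertible, then the complex structure on $V_1$ determines the one on $V_2$, so $\dim Z\leq3$. If not, then $b$ has real rank $2$. The four planes $\ker b$ and $(\ker b)^\perp$ in $V_1$, and $\operatorname{im}b$ and $(\operatorname{im}b)^\perp$ in $V_2$, are complex lines at every point of the ball. Their complex structures determine the point, and $b$ identifies the second plane with the third. Again we find $\dim Z\leq3$.
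\end{proof}

Let $\Pi^\circ\subset\Pi$ be the open set of products $\Jac(C)\times\Jac(C')$, where $C,C'$ are curves of genus $2$ all of whose eigenforms have simple zeros. This set is not empty; cf.\ \cite{McMullen}. Indeed, the general point of $\sH_2$ is a simple abelian surface and hence a Jacobian. Fixing one coordinate in $\HH_1\times\HH_1$ deforms the curve while keeping the periods of the corresponding eigenform constant. A form with a single zero has no such deformations among forms with a single zero, because its periods are local coordinates there.

Consider the moduli space $\sM_4^{\mathrm{ct}}\times_{\sA_4}\sH$ of curves of compact type with a golden endomorphism of the Jacobian. Let $\sG$ be the closure in it of the locus of smooth curves. By Lemmas~\ref{L:smooth} and~\ref{L:products}, Jacobians of smooth curves are dense in $\sD$. So $\sG\to\sD$ is proper and surjective, and by the Torelli theorem it induces a bijection on irreducible components.

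\begin{proposition}\label{P:boundary}
The inverse image of $\Pi^\circ$ in $\sG$ is the union of two irreducible loci $\Delta_1$ and $\Delta_2$. The locus $\Delta_i$ consists of the curves obtained by gluing $C$ and $C'$ at zeros of their eigenforms in $W_i$. The space $\sG$ is smooth along $\Delta_1$ and $\Delta_2$.
\end{proposition}

\begin{proof}
A stable curve with Jacobian $\Jac(C)\times\Jac(C')$ is obtained by gluing a point $p\in C$ to a point $q\in C'$. Its deformation space has coordinates $(\mu,\mu',p,q,t)$, where $\mu$ and $\mu'$ are three coordinates each for the deformations of $C$ and $C'$, and $t$ smooths the node.

The endomorphism $\alpha$ splits each of $H_1(C,\RR)$ and $H_1(C',\RR)$ into two symplectic planes, which we index by $1,2$ and $1',2'$. Choose a real symplectic basis of each plane. Let $P$ be the period matrix with respect to these bases, and let $\omega_1,\omega_2$ and $\omega_1',\omega_2'$ be the corresponding normalized differentials on the deformations of $C$ and $C'$. At the origin they are the eigenforms. The endomorphism $\alpha$ persists exactly where
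\[P_{12}=P_{1'2'}=P_{12'}=P_{21'}=0.\]

On $t=0$, the entry $P_{12}$ depends only on $\mu$ and the entry $P_{1'2'}$ only on $\mu'$. Both have nonzero differential, since the period map is a local isomorphism in genus $2$. The entries $P_{ij'}$ vanish on $t=0$. By the variational formula for a separating node \cite[Chapter~III]{Fay}, \cite{Yamada}, we have
\[P_{ij'}=t\,F_{ij},\quad\text{with } F_{ij}|_{t=0}=\kappa\,\omega_i(p)\,\omega_j'(q).\]
Here $\kappa$ is a nonzero constant, and the forms are evaluated in the local coordinates used for the smoothing. Thus $\sG$ is locally the closure of the part where $t\neq0$ of the set
\begin{equation}\label{E:local}
P_{12}=P_{1'2'}=F_{12}=F_{21}=0.
\end{equation}

The origin satisfies \eqref{E:local} if and only if $\omega_1(p)\omega_2'(q)=\omega_2(p)\omega_1'(q)=0$. The canonical systems of $C$ and $C'$ have no base points, so this is equivalent to
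\[\omega_i(p)=\omega_i'(q)=0\quad\text{for $i=1$ or for $i=2$.}\]
Suppose that $i=1$. The zeros are simple, so at the origin we have
\[\partial_pF_{12}\neq0,\qquad \partial_qF_{21}\neq0,\qquad \partial_qF_{12}=\partial_pF_{21}=0.\]
Hence the four functions in \eqref{E:local} have independent differentials, even after restriction to $t=0$. They define a smooth fivefold that is transverse to $t=0$, and this fivefold is therefore the germ of $\sG$. The case $i=2$ is symmetric.

It remains to see that $\Delta_i$ is irreducible. The four choices of $(p,q)$ form a finite \'etale cover of $\Pi^\circ$. They are permuted transitively by the hyperelliptic involutions of $C$ and $C'$, which commute with $\alpha$. So they all define the same point of $\sG$, and the irreducibility of $\Delta_i$ follows from that of $\Pi^\circ$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main} over $\CC$}\label{S:proofC}

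By Lemmas~\ref{L:construction} and~\ref{L:unique}, we only have to show that every pair $(X,\alpha)$ of genus $4$ is pentagonal.

The pentagonal pairs are the images of finitely many Hurwitz spaces, so they form a constructible set. By Proposition~\ref{P:specialization}, this set is closed in the locus of smooth curves. We call a component of $\sD$, or of $\sG$, \emph{pentagonal} if its general member is. Every smooth curve on such a component is then pentagonal.

There is at least one pentagonal component. Indeed, the reflections $\tau,\tau,\tau,\tau,\tau,\tau,\sigma\tau,\sigma\tau$ generate $\grpD_5$ and have product $1$. So any eight points of $\PP^1$ are the branch points of a pentagonal cover of type $(8,0)$, which has genus $4$. By Lemma~\ref{L:unique}, the pair $(X,\alpha)$ determines these points up to automorphisms of $\PP^1$. The resulting pairs therefore fill out a locus of dimension $5=\dim\sD$.

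Let $\sD'$ be the union of the pentagonal components, and suppose that the union $\sD''$ of the other components is not empty. We claim that
\[\dim(\sD'\cap\sD'')\geq4.\]
This is an instance of Grothendieck's connectedness theorem, and we recall the argument. Let $\sH^*$ be the Baily--Borel compactification, an irreducible projective sixfold. A power of the Schottky form gives a section of an ample line bundle on $\sH^*$, whose zero locus outside the boundary is $\sD$. Suppose that the claim fails. Then four general hyperplanes cut $\sH^*$ in an irreducible projective surface $S$ that avoids both $\sD'\cap\sD''$ and the two-dimensional boundary. The support of an ample divisor on $S$ is then the disjoint union of the non-empty closed sets $S\cap\sD'$ and $S\cap\sD''$. This is impossible, since ample divisors on an irreducible projective surface are connected.

So let $Z$ be an irreducible fourfold in $\sD'\cap\sD''$. The divisor $\sD$ is singular along $Z$. We consider the general point of $Z$.

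First suppose that it is the Jacobian of a smooth hyperelliptic curve. It lies on $\sD'$, so it is pentagonal, and Proposition~\ref{P:hyperelliptic} gives $\dim Z\leq3$.

Next suppose that it is the Jacobian of a smooth non-hyperelliptic curve $X$. By Lemma~\ref{L:smooth} we have $Q_X\in W_1\otimes W_2$, and Proposition~\ref{P:singular} gives $\dim Z\leq3$.

Hence the members of $Z$ are decomposable, and $Z=\Pi$ by Lemma~\ref{L:products}. Since $\sG\to\sD$ is proper, both a pentagonal and a non-pentagonal component of $\sG$ meet $\Delta_1\cup\Delta_2$. By Proposition~\ref{P:boundary}, the locus $\Delta_i$ is connected and $\sG$ is smooth along it, so it meets exactly one component $\sG_i$. Thus one of $\sG_1,\sG_2$ is pentagonal and the other is not.

However, replacing $\alpha$ by its conjugate defines an involution of $\sG$. It interchanges $W_1$ and $W_2$, hence $\Delta_1$ and $\Delta_2$, and hence $\sG_1$ and $\sG_2$. By Lemma~\ref{L:construction}, it preserves the set of pentagonal pairs. This contradiction shows that $\sD''$ is empty. \qed

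\section{Other base fields and explicit models}\label{S:fields}

\subsection{Proof of Theorem~\ref{T:main}}

Again we only have to show that every pair $(X,\alpha)$ over $k$ is pentagonal. This property is unaffected by an extension of algebraically closed fields, since a pentagonal structure over the larger field can be spread out over a variety and then specialized. In characteristic $0$ the statement therefore follows from Section~\ref{S:proofC}.

Suppose that $k$ has characteristic $p\neq2,5$, and let $\Lambda$ be its ring of Witt vectors. The locus $\sD_\Lambda$ is a Cartier divisor on the regular stack $\sH_\Lambda$. The special fibre $\sH_k$ is irreducible, and by Lemma~\ref{L:smooth} it is not contained in $\sD_\Lambda$. So $\sD_\Lambda$ is flat over $\Lambda$. Hence the point $(\Jac(X),\alpha)$ lifts to a point of $\sD$ over a discrete valuation ring $R$ that is finite over $\Lambda$.

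The Torelli map is proper. So after a finite extension of $R$, the lifted abelian scheme is the Jacobian of a curve $\sX$ of compact type over $R$. The Jacobian of $\sX_k$ is $\Jac(X)$, which is indecomposable. Thus $\sX$ is smooth. By the Torelli theorem, the identification of the Jacobians comes up to sign from an isomorphism $\sX_k\simeq X$, which therefore respects $\alpha$. The geometric generic fibre of $\sX$ has characteristic $0$, so it is pentagonal. By Proposition~\ref{P:specialization}, so is $(X,\alpha)$. \qed

\subsection{Proof of Theorem~\ref{T:consequences}}

Let $Y$ be the pentagonal structure that induces $\alpha$, and fix a primitive fifth root of unity $\zeta\in k$.

(1) If $f$ is cyclic, then Kummer theory gives a model with $n=0$. Otherwise $Y$ is connected, and we choose a nonzero $z\in k(Y)$ with $\sigma z=\zeta z$. Then $\sigma(\tau z)=\zeta^{-1}\tau z$, so the functions $n=z\cdot\tau z$ and $m=z^5+(\tau z)^5$ are invariant under $\grpD_5$. The function $w=z+\tau z$ is invariant under $\tau$ but not under $\sigma$. It therefore generates $k(X)$ over $k(\PP^1)$, and it satisfies the stated equation.

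(2) By Lemma~\ref{L:smooth}, the moduli space of pairs has pure dimension $5$. By \eqref{E:RH}, the pairs of type $(s,r)$ form a locus of dimension at most $s+r-3=5-r$. So those of type $(8,0)$ are dense.

For such a pair, $H=Y/\langle\sigma\rangle$ is hyperelliptic of genus $3$, and $Y\to H$ is an unramified cyclic cover with a chosen generator $\sigma$. Using $\zeta$, this cover corresponds to a point $\eta\in\Jac(H)$ of order $5$. Conversely, let $(H,\eta)$ be given and let $Y\to H$ be the associated cover. The hyperelliptic involution sends $\eta$ to $-\eta$, so $Y\to\PP^1$ is Galois with group $\grpD_5$. The five choices for $\tau$ are conjugate under $\langle\sigma\rangle$, so they give isomorphic pairs $(X,\alpha)$. Replacing $\eta$ by $-\eta$ inverts $\sigma$, which does not change $\alpha$. By Lemma~\ref{L:unique}, the two constructions are inverse to each other.

(3) This follows from Theorem~\ref{T:main} and Proposition~\ref{P:hyperelliptic}.

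(4) By Lemma~\ref{L:unique}, the subfield $f^*k(\PP^1)\subset k(X)$ is stable under the Galois group of $k$ over $k_0$. Its invariants form the function field of a curve of genus $0$ over $k_0$, and $k_0(X)$ has degree $5$ over this field. \qed

\begin{remark}\label{R:higher}
By \eqref{E:RH}, pentagonal covers of type $(g+4,0)$ give curves with a golden endomorphism in every even genus $g$. Lemma~\ref{L:unique} and its proof hold for all $g\geq4$, since then $8-3g<0$, so these curves have $g+1$ moduli. For $g\geq6$ the Jacobian locus is no longer a divisor, and the connectedness argument of Section~\ref{S:proofC} does not apply. We do not know whether every curve of genus at least $6$ with a golden endomorphism is pentagonal.
\end{remark}

\end{document}
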